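# Model companions for operators coming from ring schemes: complete criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gogolok and Kowalski gave a sufficient condition for the theory of fields with a $\mathcal B$-operator to have a model companion, and asked whether it is necessary. We prove that it is, over every base field. When it fails, no existentially closed model is even $\aleph_0$-saturated. We also solve the problem in the language with $\lambda$-functions: there a model companion exists exactly when $\mathcal B$ is local, and it is stable and eliminates quantifiers. Finally, we extend the classification of algebra schemes from perfect to arbitrary fields, as an equivalence of categories.

## 1. Introduction

Let $k$ be any field of characteristic $p>0$, and let $\mathbb S$ be the affine line over $k$, viewed as a ring scheme. Rings are commutative and unital.

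A *$k$-algebra scheme* is an affine ring scheme $\mathcal B$ with a morphism $\iota:\mathbb S\to\mathcal B$. It is a *coordinate* $k$-algebra scheme if $(\mathcal B,+)=\mathbb G_a^e$ and the first coordinate $\pi:\mathcal B\to\mathbb S$ is a ring morphism with $\pi\iota=\mathrm{id}$.

A *$\mathcal B$-field* is a field $K\supseteq k$ with a ring homomorphism $\partial:K\to\mathcal B(K)$ such that $\pi\partial=\mathrm{id}$ and $\partial|_k=\iota|_k$. Let $T_{\mathcal B}$ be the theory of $\mathcal B$-fields, in the language of $k$-algebras with symbols for the coordinates of $\partial$. It is inductive, so it has a model companion exactly when its existentially closed (e.c.) models form an elementary class.

Put $\bar B=\mathcal B(\bar k)$, and consider the condition

$$\bar B\text{ is reduced,}\quad\text{or}\quad z^p=0\text{ for all }z\in\bar B\text{ with }\pi(z)=0.\tag{$*$}$$

### Previous results

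In characteristic zero, every coordinate algebra scheme has the form $B_\otimes:R\mapsto B\otimes_kR$ for a finite algebra $B$ [GK, Corollary 2.20], and a model companion always exists [MS]. In characteristic $p$, the best results known to me are the following.

* For $\mathcal B=B_\otimes$, a model companion exists if and only if $(*)$ holds. This is due to Beyarslan, Hoffmann, Kamensky and Kowalski [BHKK, Corollary 3.9], using an obstruction of Moosa and Scanlon [MS, Proposition 7.2].
* For general $\mathcal B$, Gogolok and Kowalski proved that **$(*)$ implies that $T_{\mathcal B}$ has a model companion** [GK, Theorem 4.8]. They asked for the converse [GK, Question 4.10]. Over algebraically closed $k$ they treated non-local $\bar B$ and uniform Frobenius twists of $B_\otimes$, and they showed that the known method fails for a three-dimensional example.
* Gogolok [G] proved that existential closedness in various classes of extensions, including separable ones, is elementary. He allows iterativity conditions, but in characteristic $p$ he assumes that Frobenius kills $\ker\pi$. The separable case for one derivation is due to Ino and León Sánchez [IL].
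* For perfect $k$, every algebra scheme with additive group $\mathbb G_a^e$ is obtained from some $B_\otimes$ by transport along coordinatewise powers of Frobenius [GK, Theorem 2.19].

### New results

**Theorem A.** *For every coordinate $k$-algebra scheme $\mathcal B$, the following are equivalent.*

1. *$T_{\mathcal B}$ has a model companion.*
2. *Some e.c. $\mathcal B$-field is $\aleph_0$-saturated.*
3. *Condition $(*)$ holds.*

*Moreover, if $\bar B$ is not reduced, then every e.c. $\mathcal B$-field $K$ has $[K:K^p]=\infty$.*

The implication (3)⇒(1) is the theorem of [GK] quoted above. The new implication (2)⇒(3) answers [GK, Question 4.10] affirmatively. It also shows that when $(*)$ fails, restricting to extensions of a fixed $\mathcal B$-field never produces a model companion. The last assertion settles the problem in [GK, Remark 4.19].

Let $T^\lambda_{\mathcal B}$ be the expansion of $T_{\mathcal B}$ by the $\lambda$-functions, recalled in §5. Its embeddings are the separable extensions of $\mathcal B$-fields.

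**Theorem B.** *$T^\lambda_{\mathcal B}$ has a model companion if and only if $\bar B$ is local. In that case:*

1. *the companion eliminates quantifiers, and all its completions are stable;*
2. *the $\mathcal B$-fields that are e.c., in the original language, in every separable extension also form an elementary class.*

For free operators, (2) weakens the Frobenius hypothesis of [G] to locality. Theorem B covers, for example, non-iterative truncated higher derivations of every length, given by $B=k[X]/(X^n)$. For $n>p$ these have no model companion in the original language.

For a $k$-algebra $B$, write $B^{(p)}=B\otimes_{k,\mathrm{Fr}}k$. A *Frobenius tower* is a sequence $(B_n)_{n\ge0}$ of finite $k$-algebras, possibly zero, with surjective $k$-algebra maps
$$v_n:B_{n+1}\to B_n^{(p)}$$
that are bijective for large $n$. Morphisms of towers are compatible sequences of algebra maps. For a $k$-algebra $R$, let $\phi:B_n\otimes_k R\to B_n^{(p)}\otimes_k R$ be the ring map $b\otimes r\mapsto(b\otimes1)\otimes r^p$.

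**Theorem C.** *Over any field $k$ of characteristic $p$, the formulas*
$$\mathcal B(R)=\Big\{(b_n)\in\prod_n B_n\otimes_kR:\ (v_n\otimes1)(b_{n+1})=\phi(b_n)\text{ for all }n\Big\},\qquad \iota(r)=(1\otimes r^{p^n})_n$$
*define an equivalence from Frobenius towers to smooth connected $k$-algebra schemes.*

We use standard facts on separability, $p$-bases and formal smoothness, as in [M, §26].

## 2. Algebra schemes over an arbitrary field

We use the classical module of additive functions [S, §§3.3–3.4], graded by the scalar action.

**Lemma 2.1.** *Let $G$ be a smooth connected affine $\mathbb S$-module scheme of dimension $d$ over $k$. Let $M\subseteq k[G]$ be its space of additive functions, and put*
$$M_n=\{f\in M:f(ax)=a^{p^n}f(x)\text{ identically}\}.$$
*Then $M=\bigoplus_n M_n$, and there are $z_i\in M_{n_i}$ such that $(z_1,\dots,z_d):G\to\mathbb G_a^d$ is an isomorphism. The functions $z_i^{p^{n-n_i}}$ with $n_i\le n$ form a basis of $M_n$.*

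*Proof.* The group $G$ is commutative and killed by $p$, so $G_{\bar k}\cong\mathbb G_a^d$ [S, Theorem 3.4.7]. Let $M'$ be the $k$-span of $\{f^p:f\in M\}$. The formation of $M$ and $M'$ commutes with extension to $\bar k$. There they become the additive polynomials and the additive polynomials without linear term, respectively. Hence $M$ generates $k[G]$ and $\dim M/M'=d$.

For $f\in M$, the function $f(ax)$ is additive in both $a$ and $x$. Thus
$$f(ax)=\sum_n a^{p^n}f_n(x),\qquad f_n\in M.$$
Setting $a=1$ gives $f=\sum f_n$, and associativity of the action gives $f_n\in M_n$. So $M=\bigoplus M_n$. The subspace $M'$ is graded. Its part of degree $n$ is spanned by the $p$-th powers of elements of $M_{n-1}$, and is zero for $n=0$.

Choose homogeneous $z_1,\dots,z_d$ lifting a basis of $M/M'$. By induction on $n$, the stated functions span $M_n$. Hence the $z_i$ generate $k[G]$. This ring is a domain of dimension $d$, so the $z_i$ are algebraically independent. Both remaining assertions follow. ∎

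We call the $z_i$ *homogeneous coordinates*, of *weights* $n_i$.

Apply the lemma to a smooth connected algebra scheme $\mathcal B$. For $f\in M_n$, the function $f(zw)$ is additive and of weight $n$ in each variable, so it belongs to $M_n\otimes M_n$. In coordinates,
$$(zw)_l=\sum_{n_i,n_j\le n_l}\gamma^l_{ij}\,z_i^{p^{n_l-n_i}}w_j^{p^{n_l-n_j}},\qquad \gamma^l_{ij}\in k.\tag{2.1}$$

Let $z^p$ denote the $p$-th power in the ring $\mathcal B$. The function $(z^p)_l$ is additive of weight $n_l+1$. By (2.1), it involves only coordinates of weight at most $n_l$. Therefore
$$(z^p)_l=\sum_{n_i\le n_l}a_{li}\,z_i^{p^{n_l-n_i+1}},\qquad a_{li}\in k.\tag{2.2}$$
We put $a_{li}=0$ when $n_i>n_l$.

**Proof of Theorem C.** Given $\mathcal B$, the maps $f\mapsto f(zw)$ and $f\mapsto f(1)$ make each $M_n$ a finite-dimensional cocommutative coalgebra. The map $f\mapsto f^p$ induces a coalgebra map $M_n^{(p)}\to M_{n+1}$. By Lemma 2.1, it is injective, and bijective for large $n$. The dual algebras $B_n=M_n^*$ therefore form a Frobenius tower, functorially in $\mathcal B$.

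Conversely, given a tower, put $N_n=B_n^*$. The dual of $v_n$ gives a $p$-semilinear map $\Phi:N_n\to N_{n+1}$ that preserves linear independence. Choose finitely many $x_i\in N_{n_i}$ so that, for each $n$, the elements $\Phi^{n-n_i}x_i$ with $n_i\le n$ form a basis of $N_n$.

Under $B_n\otimes R=\operatorname{Hom}_k(N_n,R)$, the equations in the theorem become
$$b_{n+1}(\Phi f)=b_n(f)^p\qquad(f\in N_n).$$
So $b\mapsto(b_{n_i}(x_i))_i$ identifies the additive group of the functor with some $\mathbb G_a^e$, and these coordinates have weights $n_i$. Consequently $N_n$ is exactly its space of additive functions of weight $n$. Under this identification, $\Phi$ is the $p$-th power map, and $f\mapsto f(zw)$ is dual to the multiplication of $B_n$. Thus we naturally recover the tower.

Finally, suppose the tower comes from $\mathcal B$. Evaluation $z\mapsto(f\mapsto f(z))$ is a natural morphism of algebra schemes from $\mathcal B$ to the scheme of the tower. With $x_i=z_i$, it is the identity in coordinates, so it is an isomorphism. ∎

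**Remark 2.2.** Write $[y]_i$ for the point whose $i$-th coordinate is $y$ and whose other coordinates vanish. Then
$$\sum_i\iota(r_i)[1]_i=(r_i^{p^{n_i}})_i.\tag{2.3}$$
So the $[1]_i$ form a basis of $\mathcal B(P)$ over any perfect field $P\supseteq k$. For perfect $k$, (2.3) recovers [GK, Theorem 2.19].

Over imperfect fields there are further objects. Take $t\in k\setminus k^p$, $B_0=k$, $B_1=k\times k(t^{1/p})$, and $B_{n+1}=B_n^{(p)}$ for $n\ge1$. If the resulting scheme were a Frobenius transport of some $B_\otimes$, then $B_1\cong B^{(p)}$, since all weights are at most $1$. But if $B^{(p)}$ is reduced, then $B$ and $B^{(p)}$ are étale, whereas $B_1$ is reduced and not étale.

**Conventions.** From now on $\mathcal B$ is a coordinate algebra scheme, and $d=e-1$. Apply Lemma 2.1 to the second summand of $\mathcal B=\iota(\mathbb S)\oplus\ker\pi$. We obtain homogeneous coordinates $z_0,\dots,z_d$ with
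$$z_0=\pi,\qquad n_0=0,\qquad \iota(x)=(x,0,\dots,0).$$
Put $\partial_i=z_i\circ\partial$. The coordinate change and its inverse are polynomial over $k$, so the model theory is unaffected.

## 3. Extending operators

By (2.3), for every field $K\supseteq k$ we have
$$\mathcal B(K)\subseteq\mathcal B(\bar K)\cong\bar B\otimes_{\bar k}\bar K,$$
and the last algebra has dimension $e$ over $\bar K$.

**Lemma 3.1.** *The ring $\mathcal B(K)$ is integral over $K$. It is a finite product of local rings whose maximal ideals satisfy $\mathfrak n^e=0$. An element of $\mathcal B(K)$ that is invertible in $\mathcal B(\bar K)$ is invertible in $\mathcal B(K)$.*

*Proof.* The ring $\mathcal B(\bar K)$ is integral over $K$, hence over $\mathcal B(K)$. This gives the first and last assertions. All primes of $\mathcal B(K)$ are maximal by integrality, and there are finitely many by lying over. The $e$-th power of the nilradical is zero, because this holds in $\mathcal B(\bar K)$. Now apply the Chinese remainder theorem. ∎

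Fix a $\mathcal B$-field $K$. Let $\epsilon\in\mathcal B(K)$ be the primitive idempotent with $\pi(\epsilon)=1$. For $Q\in\{1,p,p^2,\dots\}$ put
$$\theta_Q(x)=\epsilon\,\iota(x)+(1-\epsilon)\,\iota(x^Q).$$
In particular, $\theta_1=\iota$.

**Lemma 3.2.** *Let $x$ be transcendental over $K$, and let $w\in\mathcal B(K)$ satisfy $\pi(w)=0$. Then $\partial$ extends to an operator on $K(x)$ with $\partial x=\theta_Q(x)+w$. In particular, if $K$ is e.c., this equation has a solution in $K$.*

*Proof.* Put $L=K(x)$ and $\xi=\theta_Q(x)+w$, so that $\pi(\xi)=x$. Extend $\partial$ to a homomorphism $K[x]\to\mathcal B(L)$ by $x\mapsto\xi$. We must show that nonzero polynomials $f$ map to units. By Lemma 3.1, it suffices to show that $\chi(\partial f)\ne0$ for each $\bar L$-algebra map $\chi:\mathcal B(\bar L)\to\bar L$.

By integrality, $\chi(\mathcal B(K))\subseteq\bar K$. So $\sigma=\chi\partial|_K$ embeds $K$ in $\bar K$. Also $\chi(\xi)$ is $x+\chi(w)$ or $x^Q+\chi(w)$, and is therefore transcendental over $K$. Hence $\chi(\partial f)=f^\sigma(\chi(\xi))\ne0$. ∎

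**Lemma 3.3.** *Let $C\subseteq K$ be $p$-independent, and let $L=K(c^{1/p}:c\in C)$. Suppose that for each $c\in C$ there is $\xi_c\in\mathcal B(L)$ with $\xi_c^p=\partial c$. Then $\partial$ extends to an operator on $L$.*

*Proof.* We have $L\cong K[X_c:c\in C]/(X_c^p-c:c\in C)$. Send $X_c$ to $\xi_c$. Since $\pi(\xi_c)^p=c$, the resulting homomorphism is a section of $\pi$. ∎

**Proposition 3.4.** *If $\bar B$ is not reduced and $K$ is e.c., then $[K:K^p]=\infty$.*

*Proof.* **Step 1: $\mathcal B(K)$ is not reduced.** First, $k\subseteq K^p$. Indeed, if $c\in k\setminus K^p$, then Lemma 3.3 applies with $\xi_c=\iota(c^{1/p})$, contradicting existential closedness.

Since $\bar B$ has a nonzero element with $p$-th power zero, (2.2) shows that the system
$$\sum_{n_i\le n_l}a_{li}\,w_i^{p^{n_l-n_i}}=0\qquad(0\le l\le d)$$
has a nonzero solution over $\bar k$. The system is triangular with respect to weight, with linear diagonal blocks $A_n=(a_{li})_{n_l=n_i=n}$. So some block is singular.

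Let $n$ be largest with $A_n$ singular. Set the variables of weight less than $n$ equal to zero, and choose a nonzero vector of $\ker A_n$ over $k$ for those of weight $n$. Solve successively for the remaining variables using the invertible higher blocks. This gives a nonzero solution $w$ over $k$. The point $z=(w_i^{1/p})_i$ lies in $\mathcal B(K)$, is nonzero, and satisfies $z^p=0$.

**Step 2: a derivation.** Choose a local factor $A$ of $\mathcal B(K)$ with maximal ideal $\mathfrak n\ne0$. Let $\kappa$ be its residue field and $\chi:\mathcal B(K)\to\kappa$ the residue map. Choose $\eta\in\mathfrak n\setminus\mathfrak n^2$. It is nilpotent, so $\pi(\eta)=0$.

Since $\kappa$ is formally smooth over $\mathbb F_p$, the map $A/\mathfrak n^2\to\kappa$ has a ring section. If $A=\epsilon\mathcal B(K)$, then $\kappa=K$, and we use the section induced by $\iota$. Thus $A/\mathfrak n^2=\kappa\oplus\mathfrak n/\mathfrak n^2$.

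Project to the second summand and apply a $\kappa$-linear form taking $\eta$ to $1$. This gives an additive map $D:\mathcal B(K)\to\kappa$ with
$$D(zw)=\chi(z)D(w)+D(z)\chi(w),\qquad D(\eta)=1.$$
Moreover, $D(\theta_p(x))=0$ for all $x\in K$. If $A=\epsilon\mathcal B(K)$, this follows from the choice of section. Otherwise the image of $\theta_p(x)$ in $A$ is a $p$-th power.

**Step 3: independent elements.** Put $\sigma=\chi\partial$ and $\delta=D\partial$. Then $\sigma$ is a field embedding and $\delta(b^py)=\sigma(b^p)\delta(y)$. By Lemma 3.2, there are $y_0=1,y_1,y_2,\dots\in K$ with
$$\partial y_i=\theta_p(y_i)+\partial(y_{i-1})\eta\qquad(i\ge1).$$
They satisfy $\delta(y_0)=0$ and $\delta(y_i)=\sigma(y_{i-1})$.

Suppose $\sum_{i=0}^n b_i^py_i=0$ with $b_i\in K$, $b_n\ne0$, and $n$ minimal. Then $n\ge1$. Applying $\delta$ and using injectivity of $\sigma$ gives $\sum_{i=1}^n b_i^py_{i-1}=0$, contradicting minimality. So the $y_i$ are linearly independent over $K^p$. ∎

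## 4. Proof of Theorem A

As in [MS, Proposition 7.2], we apply compactness to the property of having a $p$-th root. That argument inspects the iterated operator values of one element, which need not give any obstruction here [GK, Lemma 4.14]. We instead follow a chain of inseparable roots of operator values, with the exponent determined by the weights.

Assume that some $z\in\bar B$ has $\pi(z)=0$ and $z^p\ne0$. By (2.2), some $a_{ls}$ with $s\ge1$ is nonzero. **Choose such a pair $(l,s)$ with $m=n_s$ maximal.** Then $n_l\ge m$. Since $\pi(z^p)=z_0^p$, we have $a_{0s}=0$, so $l\ge1$.

Define a polynomial map $\beta:\mathbb A^1\to\ker\pi$ by
$$\beta(y)_j=\begin{cases}a_{js}\,y^{p^{n_j-m}}&\text{if }n_j\ge m,\\0&\text{if }n_j<m.\end{cases}$$
By (2.2),
$$\beta(y^p)=([y]_s)^p.\tag{4.1}$$
In a $\mathcal B$-field, write $x\rightsquigarrow y$ for the quantifier-free relation
$$\partial x=\iota(x)+\beta(y).$$

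**Lemma 4.1.** *If $K$ is e.c. and $c_0\rightsquigarrow c_1\rightsquigarrow\cdots$ is an infinite chain in $K$, then $c_0\in K^p$.*

*Proof.* Let $n\le\omega$ be maximal such that $(c_i)_{i<n}$ is $p$-independent. Put $L=K(c_i^{1/p}:i<n)$. If $n$ is finite, maximality gives $c_n\in K^p(c_0,\dots,c_{n-1})$, so $c_n^{1/p}\in L$ as well. In every case $c_0^{1/p}\in L$, and for each $i<n$ the element
$$\xi_i=\iota(c_i^{1/p})+[c_{i+1}^{1/p}]_s$$
belongs to $\mathcal B(L)$.

By (4.1), $\xi_i^p=\iota(c_i)+\beta(c_{i+1})=\partial c_i$. Lemma 3.3 makes $L$ a $\mathcal B$-field extension of $K$. Existential closedness now gives $c_0\in K^p$. ∎

Call a field $F$ with $K^p\subseteq F\subseteq K$ *small* if $[F:K^p]<\infty$.

**Lemma 4.2.** *Let $K$ be a $\mathcal B$-field. For every small $F$ there is a small $F'$ such that, for $x,y\in K$, the conditions $x\in F$ and $x\rightsquigarrow y$ imply $y\in F'$.*

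*Proof.* Write $F=K^p[t_1,\dots,t_r]$. Let $E\subseteq K$ be the field generated over $\mathbb F_p$ by the coefficients in (2.1) and (2.2) and the coordinates of $\partial t_1,\dots,\partial t_r$. It is finitely generated. Put
$$\mathcal C=\{z\in\mathcal B(K):\ z_j\in EK^{p^{n_j-m+1}}\text{ whenever }n_j\ge m\}.$$

This is an additive subgroup containing $1$. Suppose $z\in\mathcal C$, $n_j\ge m$ and $n_i\le n_j$. Then
$$z_i^{p^{n_j-n_i}}\in EK^{p^{n_j-m+1}}.$$
For $n_i\ge m$ this follows from the definition of $\mathcal C$. For $n_i<m$ it follows from $n_j-n_i\ge n_j-m+1$. By (2.1), $\mathcal C$ is therefore a subring.

Next, $\mathcal C$ contains all $p$-th powers in $\mathcal B(K)$. It contains $\iota(b)^p=(b^p,0,\dots,0)$, because $n_0=0$. If $z\in\ker\pi$, then by maximality of $m$ only indices $i$ with $n_i\le m$ contribute to (2.2). Hence $z^p\in\mathcal C$.

The ring $\mathcal C$ also contains each $\partial t_i$, so $\partial(F)\subseteq\mathcal C$. Put $q=p^{n_l-m}$. If $x\in F$ and $x\rightsquigarrow y$, then
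$$a_{ls}y^q=\partial_lx\in EK^{pq}.$$
Thus $y$ belongs to the field $F'=\{y\in K:y^q\in EK^{pq}\}$, which contains $K^p$. Finally,
$$[F':K^p]=[(F')^q:K^{pq}]\le[EK^{pq}:K^{pq}]<\infty,$$
since $EK^{pq}/K^{pq}$ is finitely generated and algebraic. ∎

**Proof of Theorem A.** The last assertion is Proposition 3.4. The implication (3)⇒(1) is [GK, Theorem 4.8]. For (1)⇒(2), take an $\aleph_0$-saturated model of the companion.

For (2)⇒(3), suppose that $(*)$ fails and that $K$ is e.c. and $\aleph_0$-saturated. The assumption of this section holds, and $[K:K^p]=\infty$ by Proposition 3.4.

Define small fields $F_0=K^p$ and $F_{i+1}=F_i'$ by Lemma 4.2. Given $n$, choose $c_n\in K\setminus F_n$. Lemma 3.2 with $Q=1$ successively provides $c_{n-1},\dots,c_0\in K$ with
$$c_0\rightsquigarrow c_1\rightsquigarrow\cdots\rightsquigarrow c_n.$$
If $c_0\in K^p$, then $c_i\in F_i$ for all $i\le n$, contrary to the choice of $c_n$. So $c_0\notin K^p$.

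Therefore the partial type
$$\{x_0\text{ is not a }p\text{-th power}\}\cup\{x_i\rightsquigarrow x_{i+1}:i<\omega\}$$
is finitely satisfiable in $K$. Extend it to a complete type, and use $\aleph_0$-saturation to realize that type one variable at a time. The resulting chain contradicts Lemma 4.1. ∎

**Example.** The test case left open in [GK, §4.3] has $p=2$ and
$$\partial_1(xy)=x^2\partial_1y+y^2\partial_1x,\qquad
\partial_2(xy)=x^4\partial_2y+(\partial_1x\,\partial_1y)^2+y^4\partial_2x.$$
By Theorem A it has no model companion. Here $x\rightsquigarrow y$ means $\partial_1x=0$ and $\partial_2x=y^2$. Since $\partial_2(b^2)=(\partial_1b)^4$, being a square propagates along a chain. Yet along an infinite chain both operators kill $\partial_2c_0=c_1^2$, so iterating them on $c_0$ detects nothing.

## 5. Proof of Theorem B

The functions $\lambda_{n,i}(x;y_1,\dots,y_n)$ on a field $K$ are defined by
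$$x=\sum_i\lambda_{n,i}(x;y)^p\,y_i$$
when the $y_i$ are linearly independent over $K^p$ and $x$ lies in their span. Otherwise they are zero.

A field extension preserves these functions exactly when it is separable. Linear independence over $p$-th powers is quantifier-free definable from them, and $y^{-1}=\lambda_{1,1}(1;y^p)$ for $y\neq0$. Thus substructures of models of $T^\lambda_{\mathcal B}$ are again models, and the theory is universally axiomatizable.

### 5.1. The non-local case

Suppose that $\bar B$ is not local, and let $K$ be an e.c. model of $T^\lambda_{\mathcal B}$. We show that $K$ is not $\aleph_0$-saturated, which rules out a model companion.

The ring $\mathcal B(K)$ is not local. Otherwise $[1]_1,\dots,[1]_d$ would be nilpotent by Lemma 3.1. These elements span $\ker\pi$ in $\bar B$, so $\bar B$ would be local.

Choose a primitive idempotent $\epsilon'\ne\epsilon$, and let $\chi:\mathcal B(K)\to\kappa$ be the residue map of its factor. Regard $K$ as a subfield of $\kappa$ through $\chi\iota$, and put $\sigma=\chi\partial:K\to\kappa$.

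*Every $a\in K$ is algebraic over $\sigma(K)$.* Suppose not. Extend $\partial$ to a homomorphism $K[x]\to\mathcal B(K(x))$ by
$$\partial x=(1-\epsilon')\iota(x)+\epsilon'\iota(a).$$
A nonzero polynomial $f$ maps to
$$(1-\epsilon')f^\partial(\iota(x))+\epsilon'f^\partial(\iota(a)).$$
Here $f^\partial(\iota(x))$ is a unit by Lemma 3.2. The element $\epsilon'f^\partial(\iota(a))$ is a unit of the local ring $\epsilon'\mathcal B(K)$, because its residue is $f^\sigma(a)\ne0$. So $\partial$ extends to the separable extension $K(x)$. By existential closedness, the equation for $\partial x$ has a solution in $K$. Applying $\chi$ gives $a\in\sigma(K)$, a contradiction.

*The degrees are unbounded.* By Lemma 3.2 and existential closedness in the $\lambda$-language, for every power $Q$ of $p$ there is $a\in K\setminus K^p$ with $\partial a=\theta_Q(a)$. Then $a^Q=\sigma(a)\notin\sigma(K)^p$. So $a$ has degree $Q$ over $\sigma(K)$.

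Finally, $\chi(z)=0$ if and only if $(\epsilon'z)^e=0$. Hence "$a$ satisfies no nonzero polynomial of degree at most $n$ over $\sigma(K)$" is first-order over the coordinates of $\epsilon'$. These formulas form a finitely satisfiable type that $K$ omits.

### 5.2. Axioms in the local case

Now assume that $\bar B$ is local. For every domain $R$ over $k$, the ideal $\ker\pi\subseteq\mathcal B(R)$ has $e$-th power zero. So $z\in\mathcal B(R)$ is a unit exactly when $\pi(z)$ is. Fix $q=p^e$. Every operator on a field then satisfies
$$\partial(x^q)=\iota(x^q).\tag{5.1}$$

**Lemma 5.1.** *Let $K$ be a $\mathcal B$-field, and let $F/K$ have a separating transcendence basis $t_1,\dots,t_n$, where $n\ge0$. For any $r_{ij}\in F$, there is a unique operator on $F$ extending $\partial$ with $\partial_jt_i=r_{ij}$ for $1\le i\le n$ and $1\le j\le d$.*

*Proof.* The prescribed values define a homomorphism $K[t]\to\mathcal B(F)$. It extends to $K(t)$ by the criterion for units. It then extends uniquely to $F$, because separable algebraic extensions are formally étale and $\ker\pi$ is nilpotent. ∎

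Consider the following scheme of axioms for a $\mathcal B$-field $K$.

> **(Ax)** Let $n\ge0$, and let $f,g,h_{ij}\in K[T_1,\dots,T_n,Y]$ for $1\le i\le n$, $1\le j\le d$. Suppose that $f$ is irreducible, its partial derivative $f_Y$ is nonzero, and $f\nmid g$. Let $c$ be a finite $p$-independent tuple in $K$. Then there are $a\in K^n$ and $b\in K$ such that
> $$f(a,b)=0,\qquad g(a,b)\ne0,\qquad \partial_ja_i=\frac{h_{ij}(a,b)}{g(a,b)},$$
> and $(c,a)$ is $p$-independent.

For fixed $n$, fixed length of $c$ and bounded degrees, this is a first-order statement.

**Proposition 5.2.** *The e.c. models of $T^\lambda_{\mathcal B}$ are exactly the models satisfying* (Ax).

*Proof.* Suppose $K$ is e.c., and take data as in (Ax). Let $F=K(t,y)$ be the fraction field of $K[T,Y]/(f)$. Then $t$ is a separating transcendence basis of $F/K$, and $(c,t)$ is $p$-independent in $F$. By Lemma 5.1, $F$ has an operator for which $(t,y)$ satisfies the conclusion of (Ax). That conclusion is quantifier-free in the $\lambda$-language, so it has a solution in $K$.

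Conversely, suppose $K$ satisfies (Ax). Let $L/K$ be a separable $\mathcal B$-field extension in which a given existential formula over $K$ holds. As in [GK] and [G], we pass to a finitely generated field extension. The new point is to do so using a $p$-basis and (5.1), which needs no Frobenius hypothesis.

**Step 1: the form of the formula.** Introduce variables for all subterms, and replace inequations by equations using inverses. An equation $w=\lambda_{n,i}(x;y)$ holds for one of three reasons, where independence means linear independence over $p$-th powers:

* $y$ is independent, and $x=\sum_j w_j^py_j$ for some $w_j$ with $w_i=w$;
* $y$ is dependent, and $w=0$;
* $(y,x)$ is independent, and $w=0$.

Dependence is existential in the ring language. Choose the alternatives that hold in $L$ and add witnesses. We obtain a finite tuple $x$ in $L$ satisfying finitely many conditions of two kinds:

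* polynomial equations over $K$ in the $\partial_jx_i$, for $0\le j\le d$;
* linear independence of specified subtuples over $p$-th powers.

It suffices to satisfy these conditions in $K$.

**Step 2: a finitely generated replacement for $L$.** Let $C$ be a $p$-basis of $K$. By separability, it extends to a $p$-basis $C\sqcup U$ of $L$. Since $L=L^q[C,U]$, there are finite tuples $c$ from $C$, $u$ from $U$, and $w$ from $L$ with
$$x_i\in\mathbb F_p[c,u,w^q]\quad\text{for all }i.$$
In particular,
$$x_i=\sum_\alpha r_{i\alpha}^{\,p}\,(c,u)^\alpha,\qquad r_{i\alpha}\in\mathbb F_p[c,u,w],\tag{5.2}$$
where $\alpha$ runs over multi-indices with all entries less than $p$. A subtuple of $x$ is independent over $L^p$ exactly when the corresponding rows of the matrix $(r_{i\alpha})$ are independent over $L$.

Let $F\subseteq L$ be the field generated over $K$ by $u$, $w$ and the coordinates of $\partial u$. It is finitely generated and separable over $K$. The tuple $u$ is $p$-independent over $KL^p$, hence over $KF^p$. Extend it to a relative $p$-basis $t$ of $F/K$. Then $t$ is a separating transcendence basis.

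By Lemma 5.1, there is an operator $\partial'$ on $F$ extending $\partial|_K$ with $\partial'u=\partial u$. By (5.1), $\partial'$ and $\partial$ also agree on $w^q$. Therefore
$$\partial'x_i=\partial x_i\quad\text{for all }i.\tag{5.3}$$

**Step 3: specialization.** Write $F=K(t,y)$, and let $f\in K[T,Y]$ be irreducible with $f(t,y)=0$. Then $f_Y(t,y)\ne0$. Choose a common denominator $g(t,y)\ne0$ in $K[t,y]$ for the following finitely many elements:

* the entries of $w$, and the coordinates of $\partial't$ and $\partial'y$;
* the inverse of $f_Y(t,y)$;
* the inverses of all nonzero minors of $(r_{i\alpha})$.

Put $R=K[t,y,1/g(t,y)]$. We have $\partial'(K[t,y])\subseteq\mathcal B(R)$, and $\partial'(g(t,y))$ is a unit of $\mathcal B(R)$. Hence $\partial'(R)\subseteq\mathcal B(R)$.

Write $\partial'_jt_i=h_{ij}(t,y)/g(t,y)$, and apply (Ax) to $f,g,h_{ij},c$. We obtain a $K$-algebra map $\rho:R\to K$ such that $(c,\rho(t))$ is $p$-independent and the two homomorphisms
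$$\partial\circ\rho,\ \ \mathcal B(\rho)\circ\partial':R\to\mathcal B(K)$$
agree on $K[t]$.

They also agree modulo the nilpotent ideal $\ker\pi$. Their values at $y$ are thus congruent roots of one polynomial, whose derivative at these roots is a unit. So these values coincide, and the homomorphisms agree on $R$.

Together with (5.3), this gives $\partial_j\rho(x_i)=\rho(\partial_jx_i)$. Hence $\rho(x)$ satisfies the required polynomial equations. Moreover, $\rho$ sends the nonzero minors of $(r_{i\alpha})$ to nonzero elements, and $(c,\rho(u))$ is $p$-independent. Applying $\rho$ to (5.2) shows that the required subtuples of $\rho(x)$ are independent over $K^p$. ∎

Thus $T^\lambda_{\mathcal B}+(\mathrm{Ax})$ is the model companion.

Now delete the $p$-independence requirement from (Ax), and run the same proof for formulas in the original language. Step 1 then produces only polynomial equations. The deleted requirement was used only to preserve the independence conditions. So the weaker scheme axiomatizes the class in Theorem B(2).

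### 5.3. Quantifier elimination and stability

These arguments follow the standard pattern for separably closed fields. The amalgamation argument also appears in [GK] and [G].

Let $L_1,L_2$ be separable $\mathcal B$-field extensions of $K$. By unique lifting along separable algebraic extensions, we may compatibly replace all three fields by their separable closures. The extensions $L_i/K$ are then regular. So $L_1\otimes_KL_2$ is a domain, and its fraction field $F$ is separable over both $L_i$.

The two operators induce a homomorphism $L_1\otimes_KL_2\to\mathcal B(F)$, which extends to $F$ by the criterion for units. Thus the universal theory $T^\lambda_{\mathcal B}$ has amalgamation, and its model companion eliminates quantifiers.

For stability, put $\mu=|k|+\aleph_0$. Let $K\preccurlyeq L$ be models of the companion, and let $a\in L$. Choose an elementary substructure $(L_0,K_0)$ of the pair $(L,K)$ that contains $a$ and has size at most $\mu$.

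By elementarity, $L_0$ and $K$ are linearly disjoint over $K_0$. Also by elementarity, a relative $p$-basis $U$ of $L_0/K_0$ remains $p$-independent over $KL^p$. If $C$ is a $p$-basis of $K$, then $C\cup U$ is $p$-independent in $L$ and generates $L_0K$ over $(L_0K)^p$. Hence $L/L_0K$ is separable.

It follows that $L_0K=\operatorname{Frac}(L_0\otimes_{K_0}K)$ is a substructure of $L$, whose operator is determined by those of $L_0$ and $K$. By quantifier elimination, $\operatorname{tp}(a/K)$ is determined by $K_0$ and the isomorphism type of $(L_0,a)$ over $K_0$. There are therefore at most $|K|^\mu\cdot2^\mu=|K|^\mu$ types over $K$. Every completion is stable, and Theorem B is proved. ∎
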